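\documentclass{article}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bC}{\mathbf{C}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\title{PBW filtrations on Weyl modules and the Cherednik--Orr conjecture for $\mathfrak{sp}_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherednik and Orr conjectured that a nonsymmetric Macdonald polynomial of antidominant weight, specialized at $t=\infty$, is the character of a local Weyl module graded by the sum of the loop degree and the PBW degree. We prove this for every weight of $\mathfrak{sp}_{2n}$, and for every sum of spin weights of an orthogonal Lie algebra. In these cases we construct a basis of the Weyl module compatible with the PBW filtration and compute the bigraded character.
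\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and $\g[t]=\g\otimes\C[t]$ its current algebra. For a dominant weight $\lambda$, Chari and Pressley \cite{CP} defined a finite-dimensional graded $\g[t]$-module $W(\lambda)$, the \textit{local Weyl module}. Its graded character is the specialization at $t=0$ of the nonsymmetric Macdonald polynomial $E_{w_0\lambda}(x;q,t)$, where $w_0$ is the longest element of the Weyl group (see \cite{FM2}).

The module $W(\lambda)$ also carries the \textit{PBW filtration}, which counts the root vectors needed to reach a vector from the generator. Let $\ch_{\mathrm{PBW}}W(\lambda)$ be the character of the associated graded space, with $q$ recording the loop degree and $p$ the PBW degree. Cherednik and Orr \cite[Conjecture 2.7]{CO} predicted that it determines the opposite specialization of $E_{w_0\lambda}$. We use the formulation of Feigin and Makedonskyi \cite{FM1,FM2} in terms of Weyl modules, which are level one Demazure modules when $\g$ is simply laced.

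\begin{conjecture}\label{conj}
\textit{For every dominant weight $\lambda$,}
\[
\ch_{\mathrm{PBW}}W(\lambda)\big|_{p=q}=w_0E_{w_0\lambda}(x;q^{-1},\infty).
\]
\end{conjecture}

Cherednik and Feigin \cite{CF} compared the coefficients of the extremal weights in the classical types and in type $G_2$. Feigin and Makedonskyi proved the conjecture in type $A$ for multiples of a fundamental weight and for combinations of the first and last fundamental weights \cite{FM1}, and in every type for multiples of a cominuscule weight \cite{FM2}. For $\mathfrak{sp}_{2n}$, this gives the full identity only for multiples of the last fundamental weight, where the PBW degree is a function of the weight. The computation of $\ch_{\mathrm{PBW}}W(\lambda)$ is raised as a separate problem in \cite{FM1}. PBW-compatible bases of the irreducible $\mathfrak{sp}_{2n}$-modules, which form the degree zero part of this problem, were found by Feigin, Fourier and Littelmann \cite{FFL}.

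We solve both problems for $\mathfrak{sp}_{2n}$. The fundamental weights are denoted by $\varpi_1,\ldots,\varpi_n$, in Bourbaki's numbering.

\begin{theorem}[= Theorem \ref{sp} + Theorem \ref{soeven} + Theorem \ref{soodd}]\label{main}
\textit{Conjecture \ref{conj} holds in the following cases:
\begin{enumerate}
\item $\g=\mathfrak{sp}_{2n}$ and $\lambda$ is any dominant weight;
\item $\g=\mathfrak{so}_{2n}$ and $\lambda=m\varpi_{n-1}+m'\varpi_n$;
\item $\g=\mathfrak{so}_{2n+1}$ and $\lambda=m\varpi_n$.
\end{enumerate}}
\end{theorem}

The remaining orthogonal weights and the other types are not treated here.

To state the finer result, write $\lambda=\varpi_{a_1}+\cdots+\varpi_{a_N}$. We attach to each $\varpi_a$ a set of \textit{chains} of positive roots. For $\mathfrak{sp}_{2n}$, a chain is a set of pairs $(u_1,v_1),\ldots,(u_r,v_r)$ with
\[
a\ge u_1>\cdots>u_r\ge1,\qquad 2n-a\ge v_1>\cdots>v_r,\qquad u_l\le v_l .
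\]
A tuple of chains $\bC=(C_1,\ldots,C_N)$ has a size $|\bC|$, a weight $\wt(\bC)$ and an inversion number $\inv(\bC)$, all defined in Section \ref{ladders}.

\begin{theorem}[= Theorem \ref{criterion} + Section \ref{cases}]\label{main2}
\textit{In the cases of Theorem \ref{main}, $W(\lambda)$ has an explicit basis indexed by tuples of chains and compatible with the PBW filtration. We have
\[
\ch_{\mathrm{PBW}}W(\lambda)=\sum_{\bC}q^{\inv(\bC)}p^{|\bC|}x^{\wt(\bC)}.
\]}
\end{theorem}

The method comes from Nakaoka's work \cite{Nak} on branching rules for level-zero extremal weight modules. He embeds the module in a tensor product of fundamental modules and orders the pieces of this product lexicographically. He then follows the leading terms of vectors built from Schur polynomials, and a comparison with the branching rule for Macdonald polynomials shows that these vectors generate everything. We use the same steps, with an order that begins with the PBW degree and with factorial Schur polynomials in place of Schur polynomials. The resulting matrix is triangular, so one determinant controls the PBW filtration and both specializations of $E_{w_0\lambda}$.

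For $\mathfrak{sp}_{2n}$, the branching rule we need is due to Ravinder \cite{Rav}, who extended the basis of Chari and Loktev \cite{CL}. Makedonskyi \cite{Mak} used leading terms of minors to study the algebra of dual Weyl modules in types $A$ and $C$, with a different term order and for a different purpose.

Section 2 recalls Weyl modules and realizes them inside tensor products. In Section 3 we construct the triangular families and reduce the conjecture to a numerical inequality. Section 4 verifies this inequality in the three cases.

\section{Weyl modules and tensor products of fundamental modules}

\subsection{Local Weyl modules}

Fix a triangular decomposition $\g=\n_+\oplus\h\oplus\n_-$, with positive roots $\Delta_+$ and root vectors $e_\beta\in\n_+$, $f_\beta\in\n_-$. Let $V(\lambda)$ be the irreducible $\g$-module of highest weight $\lambda$. The local Weyl module $W(\lambda)$ is generated over $\g[t]$ by a vector $w_\lambda$ subject to
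\[
\n_+[t]w_\lambda=0,\qquad (h\otimes t^k)w_\lambda=\delta_{k,0}\lambda(h)w_\lambda,\qquad f_\beta^{\langle\beta^\vee,\lambda\rangle+1}w_\lambda=0
\]
for $h\in\h$, $k\ge0$ and $\beta\in\Delta_+$. It is graded by $\deg t=1$ and $\deg w_\lambda=0$. We put
\[
D(\lambda)=\sum_{k\ge0}k\dim W(\lambda)_k .
\]
Let $F_r\subset W(\lambda)$ be the span of the products of at most $r$ elements of $\n_-[t]$ applied to $w_\lambda$. Then
\[
\ch_{\mathrm{PBW}}W(\lambda)=\sum_{k,r\ge0}q^kp^r\ch\,(F_r/F_{r-1})_k .
\]

\subsection{The specialization at $t=\infty$}

Let $\n^{\mathrm{af}}=\n_+\oplus(\g\otimes t\C[t])$. Let $W^\infty(\lambda)$ be the $\n^{\mathrm{af}}$-module generated by a vector $w$ subject to
\[
e_\beta w=0,\qquad (h\otimes t^k)w=0\quad(k>0),\qquad (f_\beta\otimes t)^{\langle\beta^\vee,\lambda\rangle+1}w=0 .
\]
We give $w$ weight $\lambda$ and degree $0$. This is the generalized Weyl module of \cite{FM2} whose generator has dominant weight. Macdonald polynomials are normalized as in that paper.

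\begin{theorem}[{\cite[Theorem A]{FM2}, \cite{Nao}}]\label{known}
\textit{For $\lambda=\varpi_{a_1}+\cdots+\varpi_{a_N}$,
\[
\dim W^\infty(\lambda)=\dim W(\lambda)=\prod_{s=1}^N\dim W(\varpi_{a_s}).
\]
The graded character of $W^\infty(\lambda)$ is $w_0E_{w_0\lambda}(x;q^{-1},\infty)$.\qed}
\end{theorem}

\subsection{Two submodules of a tensor product}

From now on, $\lambda=\varpi_{a_1}+\cdots+\varpi_{a_N}$, and we assume that $W(\varpi_{a_s})=V(\varpi_{a_s})$ for every $s$. Put $V_s=V(\varpi_{a_s})$, $d_s=\dim V_s$ and $d=\prod_s d_s$. Let $S=\C[z_1,\ldots,z_N]$ with $\deg z_s=1$, and let $S_+$ be its augmentation ideal. The current algebra acts $S$-linearly on
\[
\mathbb{V}=S\otimes V_1\otimes\cdots\otimes V_N,\qquad x\otimes t^k\mapsto\sum_{s}z_s^k\,x^{(s)},
\]
where $x^{(s)}$ acts on the $s$-th factor. Let $\mathbf{v}\in\mathbb{V}$ be the tensor product of the highest weight vectors. For $\varepsilon\in\{0,1\}$, define
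\[
M_\varepsilon=S\cdot U(\n_-\otimes t^\varepsilon\C[t])\,\mathbf{v}\subset\mathbb{V}.
\]

\begin{lemma}\label{fibre}
\textit{Suppose that $M_0$ and $M_1$ have rank $d$ over $S$. Then both are free, and there are isomorphisms
\[
M_0/S_+M_0\cong W(\lambda),\qquad M_1/S_+M_1\cong W^\infty(\lambda)
\]
preserving generators, weights and degrees. Also, $W(\lambda)\cong V_1\otimes\cdots\otimes V_N$ as a $\g$-module.}
\end{lemma}

\begin{proof}
We have $\n_+[t]\mathbf{v}=0$, and $(h\otimes t^k)\mathbf{v}\in S_+\mathbf{v}$ for $k>0$. By the PBW theorem, $M_0$ is stable under $\g[t]$ and $M_1$ is stable under $\n^{\mathrm{af}}$. The weight $\lambda-(\langle\beta^\vee,\lambda\rangle+1)\beta$ does not occur in $\mathbb{V}$. Hence the two quotients are quotients of $W(\lambda)$ and $W^\infty(\lambda)$, which have dimension $d$ by Theorem \ref{known}.

By the graded Nakayama lemma, $M_\varepsilon$ is generated by at most $d$ elements. Since its rank is $d$, it is free, and the two surjections are bijective. A basis of $M_0$ consisting of weight vectors is a basis of $\mathbb{V}$ over the fraction field of $S$. So $W(\lambda)$ and $\bigotimes_sV_s$ have the same character.
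\end{proof}

\section{Triangular families in $M_0$ and $M_1$}

\subsection{Ladders and chains}\label{ladders}

A \textit{ladder} for $\lambda$ consists of the following data:
\begin{itemize}
\item a finite set $L\subset\mathbb{Z}^2$, whose elements $(i,v)$ are called \textit{cells} in \textit{row} $i$;
\item an injective map $\beta:L\to\Delta_+$;
\item a monomial order on $\C[y_\gamma\mid\gamma\in\Delta_+]$;
\item a \textit{starting point} $(\rho_a,B_a)\in\mathbb{Z}^2$ for each $a\in\{a_1,\ldots,a_N\}$.
\end{itemize}
An \textit{$a$-chain} is a set of cells $C=\{(i_1,v_1),\ldots,(i_r,v_r)\}$, possibly empty, with
\[
\rho_a\le i_1<\cdots<i_r,\qquad B_a\ge v_1>\cdots>v_r .
\]
We write $y^C=\prod_{c\in C}y_{\beta(c)}$ and $Y=\sum_{\gamma\in\Delta_+}y_\gamma f_\gamma$.

\begin{definition}
The ladder is \textit{admissible} if the following hold for each $a\in\{a_1,\ldots,a_N\}$, where $v_a\in V(\varpi_a)$ is a highest weight vector.
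\begin{enumerate}
\item[(L1)] The number of $a$-chains equals $\dim V(\varpi_a)=\dim W(\varpi_a)$.
\item[(L2)] For each $a$-chain $C$ there is $\xi_C\in V(\varpi_a)^*$ such that the polynomial $\xi_C(\exp(Y)v_a)$ has no terms of degree less than $|C|$, and its part of degree $|C|$ has leading monomial $y^C$.
\end{enumerate}
\end{definition}

The products of at most $r$ elements of $\n_-$ span the same subspace of $U(\n_-)$ as the powers $X^k$ with $X\in\n_-$ and $k\le r$. So (L2) has the following consequences for $\xi_C(f_{\gamma_1}\cdots f_{\gamma_r}v_a)$.
\begin{equation}\label{cons}
\begin{aligned}
&\text{It vanishes if $r<|C|$.}\\
&\text{If $r=|C|$, it does not depend on the order of the factors,}\\
&\text{it vanishes if $y_{\gamma_1}\cdots y_{\gamma_r}>y^C$, and it is nonzero if $y_{\gamma_1}\cdots y_{\gamma_r}=y^C$.}
\end{aligned}
\end{equation}

Let $\mathcal{C}$ be the set of tuples $\bC=(C_1,\ldots,C_N)$ in which $C_s$ is an $a_s$-chain. We set
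\[
|\bC|=\sum_s|C_s|,\qquad y^{\bC}=\prod_sy^{C_s},\qquad \wt(\bC)=\lambda-\sum_s\sum_{c\in C_s}\beta(c).
\]

Fix $\bC\in\mathcal{C}$. An index $s$ is \textit{active} in row $i$ if $i\ge\rho_{a_s}$. Its \textit{bound} $B_s(i)$ is then $v-1$ if $(i',v)$ is the last cell of $C_s$ with $i'<i$, and it is $B_{a_s}$ if there is no such cell. We order the indices active in row $i$ by
\[
s'\prec_i s\iff B_{s'}(i)<B_s(i),\ \text{ or }\ B_{s'}(i)=B_s(i)\text{ and }s'<s .
\]
An \textit{inversion} is a triple $(i,s',s)$ with $s'\prec_is$ and $B_s(i+1)<B_{s'}(i+1)$. Their number is $\inv(\bC)$. By definition,
\begin{equation}\label{additive}
\inv(\bC)=\sum_{s<s'}\inv(C_s,C_{s'}).
\end{equation}

Order the cells lexicographically. For a cell $c=(i,v)$, let $U_c=\{s\mid c\in C_s\}$. Let $A_c$ be the set of indices $s$, active in row $i$, such that $B_s(i)\ge v$ and $C_s$ contains no cell $(i,v')$ with $v'<v$. Then $U_c\subset A_c$. The set $A_c$ and its order $\prec_i$ depend only on the sets $U_{c'}$ with $c'<c$.

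\begin{lemma}\label{invlemma}
\textit{A triple $(i,s',s)$ with $s'\prec_is$ is an inversion if and only if there is a cell $c$ in row $i$ with $s\in U_c$ and $s'\in A_c\setminus U_c$. Such a cell is unique.}
\end{lemma}

\begin{proof}
If $c=(i,v)$ is such a cell, then $B_s(i+1)=v-1$ and $B_{s'}(i+1)\ge v$. Conversely, for an inversion we have
\[
B_s(i+1)<B_{s'}(i+1)\le B_{s'}(i)\le B_s(i).
\]
So $C_s$ contains the cell $c=(i,v)$ with $v=B_s(i+1)+1$. The inequality $B_{s'}(i+1)\ge v$ gives $s'\in A_c\setminus U_c$. Uniqueness holds because a chain has at most one cell in each row.
\end{proof}

\subsection{Interpolation polynomials}

Fix $\bC$ and a cell $c=(i,v)$. Write $A_c=\{s_1\prec_i\cdots\prec_is_m\}$ and $U_c=\{s_{j_1},\ldots,s_{j_k}\}$ with $j_1<\cdots<j_k$. We call $(j_1,\ldots,j_k)$ the \textit{position} of $U_c$. Define
\[
\psi_c(w_1,\ldots,w_k)=\frac{\det\Big(\prod_{l<j_\nu}(w_\mu-z_{s_l})\Big)_{1\le\mu,\nu\le k}}{\prod_{\mu<\nu}(w_\nu-w_\mu)}\in S[w_1,\ldots,w_k].
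\]
This is a factorial Schur polynomial. It is symmetric in the $w_\mu$ and homogeneous of degree $\sum_\nu(j_\nu-\nu)$ in $(w,z)$. At $z=0$ it becomes the Schur polynomial of the partition
\[
\kappa_c(\bC)=(j_k-k,\ldots,j_1-1).
\]
For a set $U$ of $k$ indices, $\psi_c(z_U)$ denotes its value at $(z_s)_{s\in U}$. The next lemma is the standard vanishing property of these polynomials (see \cite{MS}).

\begin{lemma}\label{vanish}
\textit{Let $U\subset A_c$ have position $(j'_1,\ldots,j'_k)$. Then $\psi_c(z_U)=0$ unless $j'_\nu\ge j_\nu$ for all $\nu$. Moreover,
\[
\psi_c(z_{U_c})=\prod_{s\in U_c,\ s'\in A_c\setminus U_c,\ s'\prec_is}(z_s-z_{s'}).
\]}
\end{lemma}

\begin{proof}
Substitute $w_\mu=z_{s_{j'_\mu}}$. The $(\mu,\nu)$ entry vanishes when $j'_\mu<j_\nu$. If $j'_\nu<j_\nu$, then the first $\nu$ rows vanish in the last $k-\nu+1$ columns, so the determinant is zero. If $U=U_c$, the matrix is triangular. The denominator then cancels exactly those factors of the diagonal for which $s_l\in U_c$.
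\end{proof}

For $\gamma\in\Delta_+$ and a symmetric polynomial $\psi=\sum g_{r_1\ldots r_k}w_1^{r_1}\cdots w_k^{r_k}$ with coefficients in $S$, put
\[
f_\gamma[\psi]=\frac1{k!}\sum g_{r_1\ldots r_k}(f_\gamma\otimes t^{r_1})\cdots(f_\gamma\otimes t^{r_k}).
\]
On $\mathbb{V}$, this element acts by
\begin{equation}\label{action}
\frac1{k!}\sum_{1\le s_1,\ldots,s_k\le N}\psi(z_{s_1},\ldots,z_{s_k})\,f_\gamma^{(s_1)}\cdots f_\gamma^{(s_k)}.
\end{equation}
Taking the product over the cells in their order, we define
\[
b^\varepsilon_{\bC}=\prod_{c\in L}f_{\beta(c)}\big[(w_1\cdots w_{|U_c|})^\varepsilon\,\psi_c\big]\,\mathbf{v}\in M_\varepsilon\qquad(\varepsilon\in\{0,1\}).
\]
This vector has weight $\wt(\bC)$. By Lemma \ref{invlemma}, its degree is $\inv(\bC)+\varepsilon|\bC|$.

\subsection{Triangularity}

Assume that the ladder is admissible, and let $\xi_{\bC}=\bigotimes_s\xi_{C_s}:\mathbb{V}\to S$. We order $\mathcal{C}$ totally by declaring $\bC<\bC'$ in each of the following cases:
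\begin{enumerate}
\item $|\bC|>|\bC'|$;
\item $|\bC|=|\bC'|$ and $y^{\bC}<y^{\bC'}$;
\item $y^{\bC}=y^{\bC'}$, and at the first cell $c$ with $U_c(\bC)\ne U_c(\bC')$ the position of $U_c(\bC)$ is lexicographically smaller than that of $U_c(\bC')$.
\end{enumerate}
In the third case, the two sets have the same size and lie in the same ordered set $A_c$.

\begin{proposition}\label{triangular}
\textit{We have $\xi_{\bC'}(b^\varepsilon_{\bC})=0$ unless $\bC\le\bC'$. Up to a nonzero constant,
\[
\xi_{\bC}(b^\varepsilon_{\bC})=\prod_sz_s^{\varepsilon|C_s|}\prod_{(i,s',s)}(z_s-z_{s'}),
\]
where the second product runs over the inversions of $\bC$.}
\end{proposition}

\begin{proof}
Expand $b_{\bC}^\varepsilon$ by (\ref{action}). Each term distributes the $|\bC|$ root vectors of $y^{\bC}$ among the tensor factors. By (\ref{cons}), a term contributes to $\xi_{\bC'}$ only if the $s$-th factor receives at least $|C'_s|$ root vectors for every $s$. Hence the value is zero unless $|\bC|\ge|\bC'|$.

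Suppose that $|\bC|=|\bC'|$. In a contributing term, the $s$-th factor receives exactly $|C'_s|$ root vectors, and their monomial is at most $y^{C'_s}$. Hence the value is zero unless $y^{\bC}\le y^{\bC'}$.

Suppose that $y^{\bC}=y^{\bC'}$. Then the $s$-th factor must receive exactly the roots of $C'_s$. Up to a nonzero constant, we obtain
\[
\xi_{\bC'}(b^\varepsilon_{\bC})=\prod_sz_s^{\varepsilon|C'_s|}\prod_{c\in L}\psi_c\big(z_{U_c(\bC')}\big),
\]
where the $\psi_c$ are attached to $\bC$. If $\bC'<\bC$, then Lemma \ref{vanish} shows that the factor at the first differing cell is zero. If $\bC'=\bC$, then Lemmas \ref{invlemma} and \ref{vanish} give the stated formula.
\end{proof}

Taking $N=1$ and using (L1), we see that the $\xi_C$ form a basis of $V(\varpi_a)^*$. So the $\xi_{\bC}$ are coordinates on the free $S$-module $\mathbb{V}$. We compute determinants of $d$-tuples of vectors in these coordinates. Put
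\[
\Theta=\prod_{\bC\in\mathcal{C}}\ \prod_{(i,s',s)}(z_s-z_{s'}),\qquad Z=\prod_{\bC\in\mathcal{C}}\prod_sz_s^{|C_s|}.
\]
By Proposition \ref{triangular}, up to nonzero constants,
\begin{equation}\label{dets}
\det(b^0_{\bC})_{\bC\in\mathcal{C}}=\Theta,\qquad\det(b^1_{\bC})_{\bC\in\mathcal{C}}=\Theta Z .
\end{equation}
In particular, $M_0$ and $M_1$ have rank $d$, and Lemma \ref{fibre} applies.

\subsection{A numerical criterion}

We call an admissible ladder \textit{sharp} for $\lambda$ if
\[
\sum_{\bC\in\mathcal{C}}\inv(\bC)\le D(\lambda).
\]

\begin{theorem}\label{criterion}
\textit{Suppose that the ladder is sharp for $\lambda$.
\begin{enumerate}
\item For $\varepsilon\in\{0,1\}$, the vectors $b^\varepsilon_{\bC}$ form an $S$-basis of $M_\varepsilon$.
\item For every $r$, the vectors
\[
\prod_{c\in L}f_{\beta(c)}\big[s_{\kappa_c(\bC)}(w_1,\ldots,w_{|U_c|})\big]\,w_\lambda\qquad(\bC\in\mathcal{C},\ |\bC|\le r)
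\]
form a basis of $F_r\subset W(\lambda)$. Consequently,
\[
\ch_{\mathrm{PBW}}W(\lambda)=\sum_{\bC\in\mathcal{C}}q^{\inv(\bC)}p^{|\bC|}x^{\wt(\bC)}.
\]
\item Conjecture \ref{conj} holds for $\lambda$.
\end{enumerate}}
\end{theorem}

\begin{proof}
We begin with the first assertion for $\varepsilon=0$. By Lemma \ref{fibre}, $M_0$ has a homogeneous basis whose degrees are those of $W(\lambda)$. Its determinant is homogeneous of degree $D(\lambda)$ and divides $\Theta$. Since $\deg\Theta=\sum_{\bC}\inv(\bC)\le D(\lambda)$, the quotient is a nonzero constant. Hence the $b^0_{\bC}$ form a basis of $M_0$.

Now let $\varepsilon=1$, and take any $d$ vectors of $M_1$. Since $M_1\subset M_0$, their determinant is divisible by $\Theta$. Each element of $\n_-\otimes t\C[t]$ that acts on the $s$-th factor contributes a factor $z_s$. So (\ref{cons}) shows that $\xi_{\bC}(M_1)$ is contained in the ideal generated by $\prod_sz_s^{|C_s|}$. The determinant is therefore also divisible by $Z$. As $\Theta$ and $Z$ are coprime, it is divisible by $\Theta Z$. By (\ref{dets}) and Cramer's rule, every vector of $M_1$ is an $S$-linear combination of the $b^1_{\bC}$.

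We turn to the second assertion. The listed vectors are the images of the $b^0_{\bC}$ in $M_0/S_+M_0=W(\lambda)$. They are linearly independent, and they lie in $F_r$ when $|\bC|\le r$.

Let $m\in M_0$ be a product of at most $r$ elements of $\n_-[t]$ applied to $\mathbf{v}$, and write $m=\sum g_{\bC}b^0_{\bC}$. Let $\bC$ be the smallest tuple with $g_{\bC}\ne0$. Proposition \ref{triangular} gives
\[
\xi_{\bC}(m)=g_{\bC}\,\xi_{\bC}(b^0_{\bC})\ne0,
\]
so $|\bC|\le r$ by (\ref{cons}). Every tuple larger than $\bC$ has size at most $|\bC|$. Thus only tuples of size at most $r$ occur in $m$, and the listed vectors span $F_r$.

Finally, the first assertion and Lemma \ref{fibre} show that $W^\infty(\lambda)$ has graded character
\[
\sum_{\bC}q^{\inv(\bC)+|\bC|}x^{\wt(\bC)}.
\]
By the second assertion this is $\ch_{\mathrm{PBW}}W(\lambda)|_{p=q}$, and by Theorem \ref{known} it is $w_0E_{w_0\lambda}(x;q^{-1},\infty)$.
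\end{proof}

\begin{proposition}\label{pairs}
\textit{If an admissible ladder is sharp for $\varpi_{a_s}+\varpi_{a_{s'}}$ for all $s<s'$, then it is sharp for $\lambda$.}
\end{proposition}

\begin{proof}
Fix $s<s'$, and let $M^{s,s'}\subset\C[z_s,z_{s'}]\otimes V_s\otimes V_{s'}$ be the module $M_0$ for these two factors. By Theorem \ref{criterion} and (\ref{dets}), it is free with determinant $(z_s-z_{s'})^{I_{s,s'}}$, where $I_{s,s'}=\sum\inv(C_s,C_{s'})$.

The tensor product of $M^{s,s'}$ with the modules $\C[z_r]\otimes V_r$ for $r\ne s,s'$ is stable under $S$ and $\g[t]$, and it contains $\mathbf{v}$. So it contains $M_0$. Hence the determinant of a basis of $M_0$ is divisible by $(z_s-z_{s'})^{I_{s,s'}d/(d_sd_{s'})}$. These polynomials are coprime for different pairs. Comparing degrees and using (\ref{additive}), we get
\[
D(\lambda)\ge\sum_{s<s'}\frac{d}{d_sd_{s'}}I_{s,s'}=\sum_{\bC}\inv(\bC).\qedhere
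\]
\end{proof}

\section{The Cherednik--Orr identity}\label{cases}

\subsection{The identity for $\mathfrak{sp}_{2n}$: arbitrary weights}

Write $\bar i=2n+1-i$. Let $\g=\mathfrak{sp}_{2n}$ act on $\C^{2n}$, with basis $e_1,\ldots,e_{2n}$ and symplectic form determined by $\langle e_i,e_{\bar i}\rangle=1$ for $i\le n$. The vector $e_i$ has weight $\epsilon_i$, where $\epsilon_{\bar i}=-\epsilon_i$. We take
\[
L=\{(-u,v)\mid1\le u\le v\le2n-u\},\qquad\beta(-u,v)=\epsilon_u-\epsilon_{\bar v},\qquad(\rho_a,B_a)=(-a,2n-a).
\]
The map $\beta$ is a bijection onto $\Delta_+$, and the $a$-chains are those of the introduction.

Normalize $f_{\beta(-u,v)}$ so that it sends $e_u$ to $e_{\bar v}$. If $v\le n$, it then sends $e_v$ to $e_{\bar u}$. We write $y_{uv}=y_{vu}=y_{\beta(-u,v)}$ and use the lexicographic monomial order with
\[
y_{11}>y_{12}>\cdots>y_{1,2n-1}>y_{22}>y_{23}>\cdots .
\]

\begin{lemma}\label{spL2}
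\textit{Condition} (L2) \textit{holds.}
\end{lemma}

\begin{proof}
Realize $V(\varpi_a)$ inside $\Lambda^a\C^{2n}$, with $v_a=e_1\wedge\cdots\wedge e_a$. For $u\le a$,
\[
Ye_u\equiv\sum_{v=1}^{2n-a}y_{uv}e_{\bar v}\pmod{\langle e_1,\ldots,e_a\rangle}.
\]
Let $C$ be an $a$-chain, written as $\{(-u_l,v_l)\}$ with $u_1<\cdots<u_r$ and $v_1<\cdots<v_r$. Let $\xi_C$ be the coefficient of the basis vector obtained from $v_a$ by replacing each $e_{u_l}$ with $e_{\overline{v_l}}$. Then $\xi_C(\exp(Y)v_a)$ is a minor of $\exp(Y)$, and
\[
\xi_C(\exp(Y)v_a)=\pm\det(y_{u_lv_m})_{1\le l,m\le r}+(\text{terms of degree}>r).
\]
Since $u_1\le v_1$, the largest variable in this matrix is $y_{u_1v_1}$, and it occurs in one entry only. Its cofactor is a minor of the same kind. By induction the leading monomial is $\prod_ly_{u_lv_l}=y^C$. This is the usual leading term of a minor of a symmetric matrix \cite{Con}.
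\end{proof}

We identify $\lambda$ with the partition whose columns have lengths $a_1,\ldots,a_N$. A \textit{symplectic pattern} of shape $\lambda$ is a sequence of partitions
\[
\lambda=\mu^{2n}\supset\mu^{2n-1}\supset\cdots\supset\mu^0=\emptyset
\]
such that $\mu^m/\mu^{m-1}$ is a horizontal strip and $\mu^m$ has at most $\lceil m/2\rceil$ parts.

Ravinder's basis of $W(\lambda)$ is indexed by such patterns together with, for each $m$ and $h$, a partition inside a rectangle with sides $\mu_h^m-\mu_h^{m-1}$ and $\mu_h^{m-1}-\mu^m_{h+1}$. The degree of a basis vector is the total size of these partitions. This gives the following formula in Gaussian binomial coefficients.

\begin{theorem}[\cite{Rav}]\label{rav}
\textit{For $\g=\mathfrak{sp}_{2n}$,
\[
\sum_kq^k\dim W(\lambda)_k=\sum_{\mu^\bullet}\ \prod_{m=1}^{2n}\prod_{h\ge1}\binom{\mu^m_h-\mu^m_{h+1}}{\mu^m_h-\mu^{m-1}_h}_q ,
\]
where the sum runs over the symplectic patterns of shape $\lambda$. Moreover, $W(\varpi_a)=V(\varpi_a)$ for all $a$.\qed}
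\end{theorem}

\begin{proposition}\label{spcount}
\textit{We have $\sum_{\bC\in\mathcal{C}}q^{\inv(\bC)}=\sum_kq^k\dim W(\lambda)_k$.}
\end{proposition}

\begin{proof}
We encode $C_s$ by a lattice path from $(a_s,2n-a_s)$ to $(0,0)$. A \textit{vertical} step lowers the first coordinate $u$ by one, and a \textit{horizontal} step lowers the second coordinate $v$ by one. For $u=a_s,\ldots,1$, the path runs horizontally from $(u,B_s(-u))$ to $(u,B_s(-u+1))$ and then makes a vertical step. It finishes along the line $u=0$.

The new bound $B_s(-u+1)$ may be any integer between $u-1$ and $B_s(-u)$, and it determines the cell of $C_s$ in row $-u$, if there is one. So chains correspond bijectively to paths that stay in the region $v\ge u-1$.

Each path meets the line $u+v=m$ exactly once. Let $\mu^m$ be the partition whose column lengths are the first coordinates of these $N$ points. The condition $v\ge u-1$ is equivalent to $u\le\lceil m/2\rceil$, so $\mu^\bullet$ is a symplectic pattern. For $h\ge1$, exactly $\mu^m_h-\mu^m_{h+1}$ paths pass through $(h,m-h)$, and $\mu^m_h-\mu^{m-1}_h$ of them leave vertically.

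An inversion $(-u,s',s)$ amounts to a point $(u,v)$ common to the paths $s'\prec_{-u}s$, from which $s'$ leaves vertically and $s$ leaves horizontally. The point in question is $(u,B_{s'}(-u+1))$. The order $\prec_{-u}$ on the paths through a point depends only on the steps already taken.

Now fix the pattern and choose the steps for $m=2n,\ldots,1$ in turn. At $(h,m-h)$ we choose a subset of prescribed size in an ordered set. Summing $q$ to the number of inversions over these subsets gives the Gaussian binomial coefficient in Theorem \ref{rav}, whatever the earlier steps were. Summing over the patterns proves the proposition.
\end{proof}

\begin{theorem}\label{sp}
\textit{For $\g=\mathfrak{sp}_{2n}$, the conclusions of Theorem \ref{criterion} hold for every dominant weight.}
\end{theorem}

\begin{proof}
Proposition \ref{spcount} with $N=1$ and $q=1$, together with Theorem \ref{rav}, gives (L1). Lemma \ref{spL2} gives (L2). Differentiating Proposition \ref{spcount} at $q=1$ gives $\sum_{\bC}\inv(\bC)=D(\lambda)$, so the ladder is sharp.
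\end{proof}

\begin{example}
Let $\g=\mathfrak{sp}_4$ and $\lambda=\varpi_1+\varpi_2$. Write a cell $(-u,v)$ as $uv$. The $1$-chains are $\emptyset,\{11\},\{12\},\{13\}$, and the $2$-chains are $\emptyset,\{11\},\{12\},\{22\},\{22,11\}$. Four pairs have an inversion:
\[
(\{11\},\emptyset),\qquad(\{12\},\emptyset),\qquad(\{11\},\{12\}),\qquad(\{11\},\{22\}).
\]
At $x=1$ we obtain
\[
\ch_{\mathrm{PBW}}W(\lambda)=1+4p+8p^2+3p^3+q(2p+2p^2).
\]
\end{example}

\subsection{The identity for $\mathfrak{so}_{2n}$: spin weights}\label{secD}

Let $\g=\mathfrak{so}_{2n}$ with $n\ge3$, and assume that every $a_s$ is $n-1$ or $n$. Put $\epsilon_0=-\epsilon_n$, $J_n=\{1,\ldots,n\}$ and $J_{n-1}=\{0,\ldots,n-1\}$, so that $\varpi_a=\frac12\sum_{i\in J_a}\epsilon_i$. We take
\[
L=\{(i,v)\mid0\le i<v\le n\}\setminus\{(0,n)\},\qquad\beta(i,v)=\epsilon_i+\epsilon_v,\qquad(\rho_a,B_a)=(\min J_a,\max J_a).
\]
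We use a lexicographic order in which $y_{\beta(i,v)}>y_{\beta(i',v')}$ if $i<i'$, or if $i=i'$ and $v>v'$. The remaining variables come last.

\begin{lemma}\label{spinadm}
\textit{This ladder is admissible.}
\end{lemma}

\begin{proof}
An $a$-chain is the nested matching $i_1<\cdots<i_r<v_r<\cdots<v_1$ of a subset $I\subset J_a$ of even size. So there are $2^{n-1}$ chains. Since $\varpi_a$ is minuscule, $W(\varpi_a)=V(\varpi_a)$, and (L1) follows.

Let $\theta_i\in\C^{2n}$ have weight $-\epsilon_i$, and take $f_{\beta(i,v)}=\theta_i\theta_v$ in the Clifford algebra. Realize $V(\varpi_a)$ as the even part of the exterior algebra on $\{\theta_i\mid i\in J_a\}$, with $v_a=1$. For $i,v\in J_a$, the operator $f_{\beta(i,v)}$ is multiplication by $\theta_i\theta_v$. All other negative root vectors preserve the exterior degree.

Let $\xi_C$ be the coefficient of $\prod_{i\in I}\theta_i$. The lowest-degree part of $\xi_C(\exp(Y)1)$ is then the Pfaffian of the variables $y_{\beta(i,v)}$ with $i,v\in I$. Expanding along the first row shows inductively that its leading monomial is $y^C$, as in \cite{HT}.
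\end{proof}

Write $x_+=\max(x,0)$.

\begin{lemma}\label{spincount}
\textit{Let $N=2$. Put $\delta=0$ if $a_1=a_2$, and $\delta=1$ otherwise. Then
\[
\sum_{\bC}\inv(\bC)=\sum_{c\ge1}c\binom{2n}{n-\delta-2c}.
\]}
\end{lemma}

\begin{proof}
Encode $C_s$ by a path starting at $(\rho_{a_s},B_{a_s})$. In row $i$ it moves from $(i,B_s(i))$ to $(i,B_s(i+1))$ and then steps to row $i+1$. It stops as soon as it reaches the line $v=i$. Every step lowers $v-i$ by one, so chains correspond to the $2^{n-1}$ paths of length $n-1$.

As in Proposition \ref{spcount}, an inversion is a common point of the two paths from which they separate in a prescribed one of the two possible ways. Which way is prescribed depends only on the earlier steps.

Let $X_k$ be the difference of the row indices of the two paths after $k$ steps, with the sign chosen so that $X_0=-\delta$. The paths are at the same point exactly when $X_k=0$. The four possible next pairs of steps change $X_k$ by $-1,0,0,1$.

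Summed over these four choices, the increment of $(X_k)_+$ is $1$ if $X_k=0$ and is $0$ otherwise. The same is true of the number of new inversions. Hence
\[
\sum_{\bC}\inv(\bC)=\sum_{\bC}(X_{n-1})_+=\sum_j\binom{2n-2}{j}(n-1-\delta-j)_+ .
\]
On the other hand, substitute
\[
\binom{2n}{k}=\binom{2n-2}{k}+2\binom{2n-2}{k-1}+\binom{2n-2}{k-2}
\]
into the right-hand side of the lemma, and put $g=n-\delta-j$. The coefficient of $\binom{2n-2}{j}$ is $\frac g2+(\frac g2-1)$ if $g$ is even and positive. It is $2\cdot\frac{g-1}2$ if $g$ is odd and positive, and it is zero if $g\le0$. In all cases it equals $(n-1-\delta-j)_+$.
\end{proof}

\begin{lemma}\label{lower}
\textit{For any $\g$, if $V(\nu)$ occurs in $W(\lambda)_k$, then $\lambda-\nu$ is a sum of at most $k$ positive roots.}
\end{lemma}

\begin{proof}
The weight $\nu$ occurs in $W(\lambda)_k/\n_-W(\lambda)_k$. This space is spanned by products of elements $f_\gamma\otimes t^r$ with $r\ge1$, of total degree $k$, applied to $w_\lambda$.
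\end{proof}

\begin{theorem}\label{soeven}
\textit{For $\g=\mathfrak{so}_{2n}$, the conclusions of Theorem \ref{criterion} hold for all $\lambda=m\varpi_{n-1}+m'\varpi_n$.}
\end{theorem}

\begin{proof}
By Lemma \ref{spinadm} and Proposition \ref{pairs}, it is enough to prove sharpness for $N=2$. The diagram automorphism gives $D(2\varpi_{n-1})=D(2\varpi_n)$, so we may take
\[
\lambda=\varpi_n+\varpi_{n-\delta}=\epsilon_1+\cdots+\epsilon_{n-\delta}.
\]
By Lemma \ref{fibre} and the classical decomposition of a product of half-spin modules,
\[
W(\lambda)\cong V(\lambda)\oplus\bigoplus_{c\ge1}\Lambda^{n-\delta-2c}\C^{2n}
\]
as a $\g$-module. The $c$-th summand is irreducible of highest weight $\epsilon_1+\cdots+\epsilon_{n-\delta-2c}$. The coordinates of a root add up to at most $2$, so Lemma \ref{lower} places this summand in degree at least $c$. Thus
\[
D(\lambda)\ge\sum_{c\ge1}c\binom{2n}{n-\delta-2c},
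\]
and Lemma \ref{spincount} shows that the ladder is sharp.
\end{proof}

\subsection{The identity for $\mathfrak{so}_{2n+1}$: spin weights}

\begin{theorem}\label{soodd}
\textit{For $\g=\mathfrak{so}_{2n+1}$ with $n\ge2$, the conclusions of Theorem \ref{criterion} hold for all $\lambda=m\varpi_n$.}
\end{theorem}

\begin{proof}
Take $L=\{(i,v)\mid1\le i<v\le n+1\}$ and $\beta(i,v)=\epsilon_i+\epsilon_v$, where $\epsilon_{n+1}=0$. The starting point is $(1,n+1)$, and the monomial order is that of Section \ref{secD}.

The minuscule module $V(\varpi_n)$ is the restriction of a half-spin module of $\mathfrak{so}_{2n+2}$, which we realize on the even exterior algebra in $\theta_1,\ldots,\theta_{n+1}$. Modulo operators that preserve the exterior degree, $f_{\beta(i,v)}$ is multiplication by $\theta_i\theta_v$, and the other negative root vectors are zero. The proof of Lemma \ref{spinadm} therefore shows that the ladder is admissible.

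By Proposition \ref{pairs}, it remains to prove sharpness for $\lambda=2\varpi_n$. As a $\g$-module,
\[
W(2\varpi_n)\cong\bigoplus_{k=0}^n\Lambda^{n-k}\C^{2n+1}.
\]
Lemma \ref{lower} places the $k$-th summand in degree at least $\lceil k/2\rceil$. Grouping the terms $k=2c-1$ and $k=2c$, we find
\[
D(2\varpi_n)\ge\sum_{c\ge1}c\binom{2n+2}{n+1-2c}.
\]
By Lemma \ref{spincount}, with $n+1$ in place of $n$ and $\delta=0$, the right-hand side is $\sum_{\bC}\inv(\bC)$. Hence the ladder is sharp.
\end{proof}

\end{document}
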